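\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\f}{\varphi}
\newcommand{\na}{\nabla}
\newcommand{\D}{\partial}
\DeclareMathOperator{\tr}{Tr}

\begin{document}
\title[Convergence of the Hesse-Koszul flow]{A short proof of the convergence
of the Hesse-Koszul flow on compact Hessian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Puechmorel-T\^o that the normalized
Hesse-Koszul flow converges to the Hesse-Einstein metric on a compact Hessian
manifold with negative first affine Chern class. It rests on one estimate: the
supremum of the cubic form $\na g$ on $g$-unit vectors never exceeds the larger
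of $\sqrt2$ and its initial value. Neither the Aubin-Yau estimate nor the
Evans-Krylov theorem is needed. We also show that the unnormalized flow always
exists for all time, and we recover the convergence of the twisted flow.
\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a compact manifold carrying a flat, torsion-free connection $\na$.
The {\sl Hessian metrics} on $M$ are the Riemannian metrics which, in affine
charts, are Hessians of convex functions. For them the role of the Ricci form
of K\"ahler geometry is played by
$$\beta(g)=-\na d\log\det g,$$
whose class is the first affine Chern class $c_1^a(M)$. The Hesse-Einstein
equation $\beta(g)=-g$ and the real Calabi problem $\beta(g)=\eta$ reduce to
real Monge-Amp\`ere equations, which were solved by Cheng-Yau \cite{CY},
Delano\"e \cite{Del} and Caffarelli-Viaclovsky \cite{CV}.

\medskip
Mirghafouri-Malek \cite{MM} introduced the corresponding evolution equation
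\begin{equation}\label{HK}
\frac{\D g}{\D t}=-\beta(g),\qquad g|_{t=0}=g_0 .
\end{equation}
Puechmorel-T\^o \cite{PT} named it the Hesse-Koszul flow and proved three
theorems about it, all of which are reproved in this note. (Their further
application to an equation on general Riemannian manifolds is not discussed
here.) The first identifies the maximal existence time with
$\sup\{t>0\,|\,[g_0]-tc_1^a(M)>0\}$. We obtain it in a stronger form: both
quantities are always infinite.

\begin{theorem}\label{thm:time}
On any compact Hessian manifold $(M,\na,g_0)$, the flow \eqref{HK} has a unique
smooth solution on $[0,\infty)$. In particular $[g_0]-tc_1^a(M)>0$ for all
$t\geq0$.
\end{theorem}

The second is the main result of \cite{PT}, and it is our main goal.

\begin{theorem}\label{thm:main}
Let $M$ be a compact Hessian manifold with $c_1^a(M)<0$. For every Hessian
metric $g_0$, the solution of the normalized flow
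\begin{equation}\label{NHK}
\frac{\D g}{\D t}=-\beta(g)-g,\qquad g|_{t=0}=g_0
\end{equation}
is defined on $[0,\infty)$ and has a $C^\infty$ limit $g_\infty$ as
$t\to\infty$. This limit is the only Hessian metric with
$\beta(g_\infty)=-g_\infty$.
\end{theorem}

The proof in \cite{PT} follows Cao's scheme for the K\"ahler-Ricci flow
\cite{Cao}. One bounds the potential, then its time derivative, then
$\tr_{g_0}g$ by the computation of Aubin and Yau \cite{Yau} (see
\cite[Lemma 4.2]{JY} for this computation in general affine coordinates), and
one invokes the Evans-Krylov theorem. This is done once for long time
existence, and again with constants independent of time.

We start instead from the third derivatives of the potential. Set
$$\mu(g)=\max\{\na g(v,v,v)\,|\,v\in TM,\ g(v,v)=1\}.$$
Differentiating the equation in a single direction, we show that along
\eqref{NHK}
\begin{equation}\label{intro:key}
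\mu(g(t))\leq\max\{\mu(g_0),\sqrt2\}.
\end{equation}
No previous estimate enters here. On a compact manifold, one-variable calculus
along affine segments turns \eqref{intro:key} into two-sided bounds for $g$ and
a bound for $\na g$. From then on the problem is linear. Apart from the maximum
principle, the only analytic results we quote are short time existence and the
linear Schauder estimates.

\medskip
Several ingredients have earlier sources. Intrinsic third order estimates go
back to Calabi \cite{Cal}. The closest result to \eqref{intro:key} that we know
is the parabolic Calabi inequality of Huang-Wang \cite[Lemma 2.2]{HW} for the
full norm $|\na g|_g^2$, which they apply on $\mathbb R^n$ to solutions whose
Hessian is already bounded above and below. Working with $\mu$ removes the
tensor algebra from that computation. A bound for $\mu$ is the
self-concordance condition of Nesterov-Nemirovskii \cite{NN}, where it is also
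integrated along lines. For the Cheng-Yau metric of a convex cone,
self-concordance was proved by Hildebrand \cite{Hil} and Fox \cite{Fox}.
Maximizing a form on the unit tangent bundle is a familiar device in
submanifold geometry \cite{Eji,Ros}, and we extend the maximizing vector as in
Hamilton's tensor maximum principle \cite{Ham}. Our contribution is the short
proof of \eqref{intro:key}, together with the observation that it replaces the
whole chain of estimates above.

\medskip
Finally, the method applies to the twisted flow.

\begin{theorem}\label{thm:calabi}
Let $(M,\na,g_0)$ be a compact Hessian manifold and $\eta\in c_1^a(M)$. The
solution of
\begin{equation}\label{THK}
\frac{\D g}{\D t}=-\beta(g)+\eta,\qquad g|_{t=0}=g_0
\end{equation}
is defined on $[0,\infty)$ and has a $C^\infty$ limit $g_\infty$. This limit is
the only metric in $[g_0]$ with $\beta(g_\infty)=\eta$.
\end{theorem}

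For this theorem we do need a short second order estimate, but the
Aleksandrov-Bakelman-Pucci, Evans-Krylov and Li-Yau estimates used in
\cite{PT} are all avoided.

\section{Preliminary}
\subsection{Hessian metrics and the first affine Chern class}
Throughout, $M$ is compact, without boundary and of dimension $n$. We may
assume that it is connected. All coordinates are affine, and norms without a
subscript refer to $g_0$. We write $L_g=\tr_g\na d=g^{ij}\D_i\D_j$.

If $g$ is Hessian, then $\D_kg_{ij}$ and all higher derivatives of $g_{ij}$ are
symmetric in all their indices. In particular $\na g$ is a symmetric trilinear
form, so polarization gives
\begin{equation}\label{polar}
|\na g|_g\leq C_n\,\mu(g).
\end{equation}
Affine changes of coordinates alter $\log\det g$ by locally constant functions.
Hence $d\log\det g$ and $\beta(g)$ are globally defined, and
$$\beta(g_1)-\beta(g_2)=\na d\log\frac{\det g_2}{\det g_1}.$$

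\begin{definition}
If a tensor $h$ is locally a Hessian, its class is $[h]=h+\na d\,C^\infty(M)$.
A class is positive if it contains a metric. We put $c_1^a(M)=[\beta(g_0)]$,
and $c_1^a(M)<0$ means that $-c_1^a(M)$ is positive.
\end{definition}

\subsection{Reduction to a scalar equation}
The three flows are of the form
\begin{equation}\label{flow}
\frac{\D g}{\D t}=-\beta(g)-\lambda g+\eta,\qquad g|_{t=0}=g_0,
\end{equation}
where $\lambda\in\{0,1\}$ and $\eta$ is locally a Hessian. Fix any
$f\in C^\infty(M)$ and define $\chi$ and $\hat g(t)$ by
$$\chi=\eta-\beta(g_0)+\na df,\qquad \D_t\hat g=\chi-\lambda\hat g,\qquad
\hat g(0)=g_0 .$$
Then \eqref{flow} is equivalent to
\begin{equation}\label{PMA}
\dot\f=\log\frac{\det g}{\det g_0}-\lambda\f-f,\qquad
g=\hat g+\na d\f>0,\qquad \f|_{t=0}=0 .
\end{equation}
Indeed, applying $\na d$ to \eqref{PMA} gives \eqref{flow}. Conversely, given a
solution $g$ of \eqref{flow}, define $\f$ by the first equation of
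\eqref{PMA}, viewed as an ODE with $\f(0)=0$. Then $h=g-\hat g-\na d\f$
satisfies $\D_th=-\lambda h$ and $h(0)=0$, so $h=0$.

We use two standard facts (see \cite{Lie,MM} for the first and
\cite[Chapter 8]{Kry} for the second).
\begin{enumerate}
\item[(a)] {\sl Short time existence.} From any smooth initial value with
$g>0$, the strictly parabolic equation in \eqref{PMA} has a unique smooth
solution for a short time.
\item[(b)] {\sl Schauder estimates.} Let $w$ be a smooth solution of
$\dot w=a^{ij}\D_i\D_jw-\lambda w+F$ in a parabolic cylinder, with $(a^{ij})$
uniformly positive, and let $0<\theta<1$. Bounds for $\sup|w|$ and for the
$C^{\theta,\theta/2}$ norms of the space derivatives of order $\leq m$ of
$a^{ij}$ and $F$ give bounds for the $C^{\theta,\theta/2}$ norms of the space
derivatives of order $\leq m+2$ of $w$, on any smaller cylinder with the same
final time.
\end{enumerate}
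We denote by $[0,T)$ the maximal interval of existence for \eqref{PMA}.

\section{A priori estimates and the existence time}
\subsection{$C^3$ estimate}
The following proposition is the heart of the proof. The terms containing
$\eta$ matter only in Section \ref{sec:calabi}.

\begin{proposition}\label{prop:cubic}
Let $g$ solve \eqref{flow} on $[0,S]$, and let $\mu$ be the maximum of
$\na g(v,v,v)$ over all $t\in[0,S]$ and all $g(t)$-unit vectors $v$. If it is
attained at $(t_0,x_0,v)$ with $t_0>0$, then
\begin{equation}\label{cubic}
\mu^3\leq2\lambda\mu+4\na\eta(v,v,v)-6\mu\,\eta(v,v).
\end{equation}
In particular, if $\eta=0$ then
$\mu(g(t))\leq\max\{\mu(g_0),\sqrt{2\lambda}\}$ on $[0,T)$.
\end{proposition}

\begin{proof}
Since a cubic form is odd, $\mu\geq0$. Choose affine coordinates centered at
$x_0$ with $g(t_0,x_0)=I$ and $v=e_1$, and put $\Delta=\sum_i\D_i^2$. Consider
the symmetric matrices
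$$A=\D_1g,\qquad B=\D_1^2g,\qquad E=\D_1^3g\qquad\text{at }(t_0,x_0).$$
For a unit vector $w\perp e_1$, the value of the cubic form at
$e_1\cos s+w\sin s$ is
$$\mu+3s\,A(e_1,w)+3s^2\big(A(w,w)-\tfrac12\mu\big)+O(s^3),$$
and it is at most $\mu$. Hence $Ae_1=\mu e_1$, and the other eigenvalues of $A$
are at most $\mu/2$. Therefore
\begin{equation}\label{eigen}
\tr A^3\leq\mu\tr A^2,\qquad \tr A^2\geq\mu^2 .
\end{equation}

Extend $v$ to the time-independent vector field $V(x)=e_1-\frac12Ax$, and set
$$Q=g(V,V),\qquad P=\na g(V,V,V).$$
We compute at $(t_0,x_0)$, summing over repeated indices. The Leibniz rule, the
symmetry of the derivatives of $g$ and $\D_iV^j=-\frac12A_{ij}$ give
\begin{align*}
\D_iQ&=A_{i1}+2\,\D_iV^1=0,\\
\Delta Q&=\tr B+4A_{ij}\,\D_iV^j+2\,\D_iV^j\,\D_iV^j
=\tr B-\tfrac32\tr A^2,\\
\Delta P&=\tr E+6B_{ij}\,\D_iV^j+6A_{jk}\,\D_iV^j\,\D_iV^k
=\tr E-3\tr(AB)+\tfrac32\tr A^3 .
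\end{align*}
The flow equation and $\D_1\log\det g=\tr(g^{-1}\D_1g)$ give
\begin{align*}
\D_tQ&=\D_1^2\log\det g-\lambda+\eta_{11}
=\tr B-\tr A^2-\lambda+\eta_{11},\\
\D_tP&=\D_1^3\log\det g-\lambda\mu+\D_1\eta_{11}
=\tr E-3\tr(AB)+2\tr A^3-\lambda\mu+\D_1\eta_{11}.
\end{align*}
The function $P-\mu Q^{3/2}$ is nonpositive and vanishes at $(t_0,x_0)$, where
$Q=1$ and $dQ=0$. Thus
\begin{align*}
0&\leq(\D_t-\Delta)P-\tfrac32\mu\,(\D_t-\Delta)Q\\
&=\tfrac12\tr A^3-\tfrac34\mu\tr A^2+\tfrac12\lambda\mu
+\D_1\eta_{11}-\tfrac32\mu\,\eta_{11}.
\end{align*}
By \eqref{eigen} the first two terms add up to at most $-\mu^3/4$, which
proves \eqref{cubic}.
\end{proof}

\noindent{\bf Remark.} The constant $\sqrt2$ in \eqref{intro:key} is sharp. On
the circle $\mathbb R_{>0}/(x\sim2x)$, the metrics $g=a(t)x^{-2}dx^2$ solve
\eqref{NHK} when $\dot a=2-a$, and $\mu(g)=2/\sqrt a\to\sqrt2$.

\subsection{Lower order estimates}
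The flow plays no role in this subsection. By compactness there is $r>0$ such
that every $\na$-geodesic $\gamma$ with $|\dot\gamma(0)|=1$ is defined on
$[0,r]$ and satisfies $|\dot\gamma|\leq2$ there. We call these curves
{\sl segments}.

The next lemma is known, see \cite{HO} and \cite[Section 1.2]{GT}. Here is a
direct proof.

\begin{lemma}\label{lem:grad}
If $\na d\f\geq-Kg_0$ with $K>0$, then ${\rm osc}_M\f$ and $|d\f|$ are bounded
by a constant depending only on $K$ and $(M,\na,g_0)$.
\end{lemma}

\begin{proof}
Let $\psi=\max_M\f-\f+2Kr^2$. On a segment with initial data $(x,v)$ we have
$(\psi\circ\gamma)''\leq4K$, so
$$2Kr^2\leq\psi(\gamma(r))\leq\psi(x)+r\,d\psi(v)+2Kr^2 .$$
As $v$ is any unit vector, $|d\log\psi|\leq1/r$. Since $\min\psi=2Kr^2$, we get
$\psi\leq2Kr^2e^{{\rm diam}(M,g_0)/r}$, and $|d\f|\leq\psi/r$ is bounded too.
\end{proof}

\begin{lemma}\label{lem:static}
Let $g=\hat g+\na d\f$ be a Hessian metric, and suppose that
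$$\hat g\leq Kg_0,\qquad \mu(g)\leq K,\qquad
\max_M\frac{\det g}{\det g_0}\geq\frac1K .$$
Then $C^{-1}g_0\leq g\leq Cg_0$ and $|d\f|+|\na g|\leq C$, where $C$ depends
only on $K$ and $(M,\na,g_0)$.
\end{lemma}

\begin{proof}
Since $\na d\f>-\hat g\geq-Kg_0$, Lemma \ref{lem:grad} bounds $d\f$. On a
segment, the function $q=g(\dot\gamma,\dot\gamma)$ satisfies
$q\leq4K+(\f\circ\gamma)''$, so $\int_0^rq\leq C_1$. Moreover
$|q'|=|\na g(\dot\gamma,\dot\gamma,\dot\gamma)|\leq Kq^{3/2}$, that is,
$|(\sqrt q)'|\leq Kq/2$. Hence
$$\sqrt{q(0)}\leq\min_{[0,r]}\sqrt q+\frac K2\int_0^rq
\leq\sqrt{C_1/r}+\frac{KC_1}2 .$$
This proves $g\leq Cg_0$. By \eqref{polar}, the tensor $\na g$ and its
$g$-trace $d\log\det g$ are bounded with respect to $g$. Being covariant, they
are then bounded with respect to $g_0$. So $\log(\det g/\det g_0)$ has bounded
gradient. It is at least $-\log K$ at some point, hence it is bounded below on
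$M$. Together with $g\leq Cg_0$, this bounds the eigenvalues of $g$ from below.
\end{proof}

\subsection{Higher estimates and proof of Theorem \ref{thm:time}}

\begin{proposition}\label{prop:higher}
Suppose that, uniformly for $t\in[0,T)$, the tensor $\hat g$ is bounded in
every $C^m(M)$, $\mu(g)$ is bounded, and $\max_M(\det g/\det g_0)$ is bounded
away from zero. Then $T=\infty$. Moreover, uniformly in $t$, we have
$g\geq C^{-1}g_0$ and $d\f$ is bounded in every $C^m(M)$.
\end{proposition}

\begin{proof}
Lemma \ref{lem:static} applies with $K$ independent of $t$. So $g$ is uniformly
equivalent to $g_0$, and in a coordinate ball $w=\D_k\f$ is bounded together
with its first two space derivatives. It solves
\begin{equation}\label{linear}
\dot w=g^{ij}\D_i\D_jw-\lambda w+g^{ij}\D_k\hat g_{ij}-\D_k(f+\log\det g_0),
\end{equation}
so $\dot w$ is bounded as well. The inequality
$\|dh\|_{C^0}^2\leq C\|h\|_{C^0}\|h\|_{C^2}$ for $h=w(t)-w(s)$ now shows that
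$g$ is $\frac12$-H\"older in time. As $g$ is Lipschitz in space, it is bounded
in $C^{\theta,\theta/2}$.

If the space derivatives of $g$ of order $\leq m$ are bounded in
$C^{\theta,\theta/2}$, then (b) applied to \eqref{linear} bounds those of order
$\leq m+1$. We use cylinders of fixed size, and near $t=0$ the bounds hold by
smoothness. By induction $d\f$ is bounded in every $C^m(M)$.

If $T$ were finite, then $\D_t(e^{\lambda t}\f)$ would be bounded in every
$C^m(M)$ by \eqref{PMA}. So $\f$ would extend smoothly to $t=T$ with $g(T)>0$,
and beyond $T$ by (a). This contradicts maximality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:time}]
Take $\lambda=0$, $\eta=0$ and $f=0$, so that $\hat g=g_0-t\beta(g_0)$. Let
$\rho=\sqrt{\det g}$ and $\alpha=d\log\rho$. The symmetry of $\na g$ gives
$\D_ig^{ij}=-2g^{ij}\alpha_i$, and hence the classical identity (cf.
\cite{Shi})
$$\rho\,g^{ij}\D_i\alpha_j=\D_i(\rho\,g^{ij}\alpha_j)+\rho\,|\alpha|_g^2 .$$
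Along \eqref{HK} the left side equals $\D_t\rho$. By the divergence theorem
the volume of $g(t)$ is nondecreasing, so $\max_M(\det g/\det g_0)\geq1$. Also
$\mu(g)\leq\mu(g_0)$ by Proposition \ref{prop:cubic}. If $T$ were finite,
$\hat g$ would be bounded in every $C^m(M)$ and Proposition \ref{prop:higher}
would give a contradiction. Finally, $g(t)$ is a metric in $[g_0]-tc_1^a(M)$.
\end{proof}

\section{The normalized flow and Hesse-Einstein metrics}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\lambda=1$ and $\eta=0$. Since $c_1^a(M)<0$, we can choose $f$ so that
$\chi>0$. Then $\hat g=e^{-t}g_0+(1-e^{-t})\chi$ is bounded in every $C^m(M)$,
and $\hat g\geq cg_0$ for a constant $c>0$. At a minimum point of $\f(t)$ we
have $g\geq\hat g$, so $\max_M(\det g/\det g_0)\geq c^n$. Proposition
\ref{prop:cubic} bounds $\mu(g)$. By Proposition \ref{prop:higher}, the flow
exists for all time, $g\geq C^{-1}g_0$, and $d\f$ is bounded in every $C^m(M)$.

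We conclude in the usual way (cf. \cite{Cao,PT}). Differentiating \eqref{PMA}
in time gives
$$(\D_t-L_g)(e^t\dot\f)=\tr_g(\chi-g_0).$$
The right side is already known to be bounded, so $|\dot\f|\leq C(1+t)e^{-t}$
by the maximum principle. Thus $\f(t)$ has a uniform limit $\f_\infty$, and by
the bounds on $d\f$ the convergence holds in $C^\infty$. The limit metric
$g_\infty=\chi+\na d\f_\infty\geq C^{-1}g_0$ satisfies
$$\log\frac{\det g_\infty}{\det g_0}=\f_\infty+f,$$
and applying $\na d$ gives $\beta(g_\infty)=-g_\infty$.

If $g_1$ and $g_2$ both solve this equation, then $u=\log(\det g_2/\det g_1)$
satisfies $\na du=g_2-g_1$. At a maximum point of $u$ we have $g_2\leq g_1$, so
$\max u\leq0$. By symmetry $u=0$, and therefore $g_1=g_2$.
\end{proof}

\section{The twisted flow and the real Calabi theorem}\label{sec:calabi}
Now $\lambda=0$ and $\eta\in c_1^a(M)$. We choose $f$ so that $\chi=0$, and
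then $\hat g=g_0$.

\subsection{$C^2$ estimate}
To control the terms containing $\eta$ in \eqref{cubic} we need a lower bound
for $g$. It comes from a one-direction form of the classical second order
estimate (cf. \cite{Yau,Cao,PT}).

\begin{lemma}\label{lem:C2}
Along \eqref{THK} we have $C^{-1}g_0\leq g\leq Cg_0$ on $[0,T)$.
\end{lemma}

\begin{proof}
Since $(\D_t-L_g)\dot\f=0$, the function $\dot\f$ is bounded, and so is
$\log(\det g/\det g_0)$. Fix $p\in M$ and set $\tilde\f=\f-\f(t,p)$. Then
$\D_t\tilde\f$ is bounded, and $\tilde\f$ is bounded by Lemma \ref{lem:grad}.
It suffices to bound from above, for some constant $N$, the function
$$G(t,x,v)=\log\frac{g(v,v)}{g_0(v,v)}-N\tilde\f,\qquad v\neq0 .$$
Let $S<T$ and suppose that the maximum of $G$ for $t\leq S$ is attained at
$(t_0,x_0,v)$ with $t_0>0$. Rescale $v$, and take coordinates with
$g(t_0,x_0)=I$ and $v=e_1$. With $A$ and $\Delta$ as in the proof of
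Proposition \ref{prop:cubic}, we have at this point
\begin{align*}
(\D_t-\Delta)\log g_{11}&=-\tr A^2+|Ae_1|_g^2+\eta_{11}
\leq\eta_{11}\leq C_0\tr_gg_0,\\
\Delta\log(g_0)_{11}&\leq\frac{\Delta(g_0)_{11}}{(g_0)_{11}}
\leq C_0\tr_gg_0,
\end{align*}
where $C_0=\sup_M(|\eta|+|\na^2g_0|)$. Since $\Delta\tilde\f=n-\tr_gg_0$, the
choice $N=2C_0+1$ gives
$$0\leq(\D_t-\Delta)\,G(\cdot,\cdot,e_1)\leq-\tr_gg_0+N(n-\D_t\tilde\f).$$
So the eigenvalues of $g$ with respect to $g_0$ are bounded below at
$(t_0,x_0)$. Their product is bounded, so they are bounded above there. This
bounds the maximum of $G$ independently of $S$.
\end{proof}

\subsection{Convergence}
\begin{proof}[Proof of Theorem \ref{thm:calabi}]
By Lemma \ref{lem:C2}, inequality \eqref{cubic} gives $\mu^3\leq C(1+\mu)$.
Hence $\mu(g)$ is bounded and Proposition \ref{prop:higher} applies. So
$T=\infty$, and by \eqref{PMA} all space-time derivatives of $\f$ of positive
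order are bounded.

By the maximum principle $\max_M\dot\f(t)$ decreases to a finite limit $c$.
Given $t_j\to\infty$, a subsequence of $\f(t_j+t,x)-\f(t_j,p)$ converges
smoothly on $[0,1]\times M$ to a function $\psi$. It solves the same equation
as $\f$, and $\max_M\dot\psi(t)=c$ for all $t$. The strong maximum principle
for the linear equation satisfied by $\dot\psi$ gives $\dot\psi\equiv c$. Thus
$g_0+\na d\psi$ is a stationary solution of the flow. In other words, a
subsequence of $g(t_j)$ converges smoothly to a metric in $[g_0]$ with
$\beta=\eta$.

It remains to see that there is only one such metric, since the whole flow then
converges to it. Let $g_1$ and $g_2=g_1+\na du$ be two of them, and let
$h=\log(\det g_2/\det g_1)$. The form $dh$ is parallel and vanishes at a
maximum point of $h$, so $h$ is constant. Evaluating at the maximum and minimum
points of $u$ gives $h=0$. By the arithmetic-geometric mean inequality,
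$L_{g_1}u=\tr_{g_1}g_2-n\geq0$. The strong maximum principle shows that $u$ is
constant, so $g_1=g_2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CV}
Caffarelli, L. A., Viaclovsky, J. A.: On the regularity of solutions to
Monge-Amp\`ere equations on Hessian manifolds. Comm. Partial Differential
Equations 26 (2001), 2339--2351.

\bibitem{Cal}
Calabi, E.: Improper affine hyperspheres of convex type and a generalization of
a theorem by K. J\"orgens. Michigan Math. J. 5 (1958), 105--126.

\bibitem{Cao}
Cao, H.-D.: Deformation of K\"ahler metrics to K\"ahler-Einstein metrics on
compact K\"ahler manifolds. Invent. Math. 81 (1985), 359--372.

\bibitem{CY}
Cheng, S.-Y., Yau, S.-T.: The real Monge-Amp\`ere equation and affine flat
structures. In: Proceedings of the 1980 Beijing Symposium on Differential
Geometry and Differential Equations (1982), 339--370.

\bibitem{Del}
Delano\"e, P.: Remarques sur les vari\'et\'es localement hessiennes. Osaka J.
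Math. 26 (1989), 65--69.

\bibitem{Eji}
Ejiri, N.: Totally real submanifolds in a 6-sphere. Proc. Amer. Math. Soc. 83
(1981), 759--763.

\bibitem{Fox}
Fox, D. J. F.: A Schwarz lemma for K\"ahler affine metrics and the canonical
potential of a proper convex cone. Ann. Mat. Pura Appl. 194 (2015), 1--42.

\bibitem{GT}
Guedj, V., T\^o, T. D.: Monge-Amp\`ere equations on compact Hessian manifolds.
arXiv:2106.14740.

\bibitem{Ham}
Hamilton, R. S.: Four-manifolds with positive curvature operator. J.
Differential Geom. 24 (1986), 153--179.

\bibitem{Hil}
Hildebrand, R.: Canonical barriers on convex cones. Math. Oper. Res. 39 (2014),
841--850.

\bibitem{HW}
Huang, R., Wang, Z.: On the entire self-shrinking solutions to Lagrangian mean
curvature flow. arXiv:0911.2849.

\bibitem{HO}
Hultgren, J., \"Onnheim, M.: An optimal transport approach to Monge-Amp\`ere
equations on compact Hessian manifolds. J. Geom. Anal. 29 (2019), 1953--1990.

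\bibitem{JY}
Jiao, H., Yin, H.: A geometric flow on noncompact affine Riemannian manifolds.
arXiv:2401.13261.

\bibitem{Kry}
Krylov, N. V.: Lectures on Elliptic and Parabolic Equations in H\"older Spaces.
Graduate Studies in Mathematics 12, Amer. Math. Soc. (1996).

\bibitem{Lie}
Lieberman, G.: Second Order Parabolic Differential Equations. World Scientific
(1996).

\bibitem{MM}
Mirghafouri, M., Malek, F.: Long-time existence of a geometric flow on closed
Hessian manifolds. J. Geom. Phys. 119 (2017), 54--65.

\bibitem{NN}
Nesterov, Y., Nemirovskii, A.: Interior-Point Polynomial Algorithms in Convex
Programming. SIAM (1994).

\bibitem{PT}
Puechmorel, S., T\^o, T. D.: Convergence of the Hesse-Koszul flow on compact
Hessian manifolds. arXiv:2001.02940.

\bibitem{Ros}
Ros, A.: A characterization of seven compact Kaehler submanifolds by
holomorphic pinching. Ann. of Math. 121 (1985), 377--382.

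\bibitem{Shi}
Shima, H.: The Geometry of Hessian Structures. World Scientific (2007).

\bibitem{Yau}
Yau, S.-T.: On the Ricci curvature of a compact K\"ahler manifold and the
complex Monge-Amp\`ere equation I. Comm. Pure Appl. Math. 31 (1978), 339--411.

\end{thebibliography}
\end{document}
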